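\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\hG}{\widehat G}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\renewcommand{\theenumi}{\roman{enumi}}
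\title[The optimal exponent for random Galois groups]{The optimal exponent for Galois groups\\ of random elements of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\le\GL_n(F)$ be a finitely generated group over a finitely generated field of any characteristic, and let $w_k$ be the random walk driven by an arbitrary probability measure $\mu$ on $\Gamma$. We show that, outside an event of probability $O(\alpha^{ck})$, the Galois group of the characteristic polynomial of $w_k$ is determined by the image of $w_k$ in a fixed virtually abelian quotient of $\Gamma$. Here $c>0$ depends only on $n$, and $\alpha$ measures the concentration of $\mu$ on cosets of algebraic subgroups. For symmetric $\mu$ the bound is optimal up to the value of $c$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a finitely generated field, $\Gamma$ a finitely generated subgroup of $\GL_n(F)$, and $H$ its Zariski closure. For $\gamma\in\Gamma$ write $F(\gamma)$ for the field generated over $F$ by the eigenvalues of $\gamma$, and $\Gal(F(\gamma)/F)$ for its group of $F$-automorphisms. A probability measure $\mu$ on $\Gamma$ defines a random walk $w_k=g_1\cdots g_k$, where the $g_i$ are independent with law $\mu$.

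Lubotzky and Rosenzweig \cite{LR}, following Rivin \cite{Riv}, Kowalski \cite{Ko} and Jouve, Kowalski and Zywina \cite{JKZ}, studied $\Gal(F(w_k)/F)$ under three assumptions: $F$ has characteristic zero, $H^o/R_u(H^o)$ has no central torus, and $\mu$ is uniform on a finite symmetric generating set with non-bipartite Cayley graph. Their main theorem asserts that, outside an event of probability $O(e^{-\beta k})$, the Galois group depends only on the coset $w_kH^o$. The exponent $\beta>0$ comes from the expansion theorem of \cite{SGV}. It depends on $\Gamma$ and on the generators, and is not estimated.

In this paper we determine the exponent up to a factor depending only on $n$, and we remove the three assumptions. Call a closed subgroup $L\le H$ \emph{small} if $L^o$ does not map onto the quotient of $H^o$ by its solvable radical. If $H$ is connected and semisimple, this just means that $L\ne H$. Put
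$$
\alpha(\mu)=\sup\{\mu(gL):\ g\in H,\ L\text{ small}\},
$$
and $\alpha(\mu)=0$ if $H^o$ is solvable.

\begin{thm}\label{thm:main}
For every $n$ there is $c=c(n)>0$ with the following property. Let $F$ be a finitely generated field of any characteristic, and let $\Gamma\le\GL_n(F)$ be finitely generated. Then there are a normal subgroup $N$ with $\Gamma/N$ virtually abelian, and a function $\Pi$ from $\Gamma$ to isomorphism classes of finite groups, constant on the cosets of $N$, such that for every probability measure $\mu$ on $\Gamma$
$$
\bP\big(\Gal(F(gw_k)/F)\not\simeq\Pi(gw_k)\big)\le C\,\alpha(\mu)^{ck}\qquad(g\in\Gamma,\ k\ge1),
$$
where $C=C(F,\Gamma,\mu)$. If $H^o/R_u(H^o)$ is semisimple, then $\Gamma/N$ is finite and $\Pi$ is constant on $\Gamma\cap H^o$.
\end{thm}

Both $N$ and $\Pi=\Pi_F$ are defined explicitly in \S\ref{sec:Pi}. No symmetry or moment condition is imposed on $\mu$. If $\mu$ is uniform on a symmetric generating set $\Sigma$, then $\alpha(\mu)\le1-1/|\Sigma|$, and the decay is exponential for every $\mu$ whose support generates $\Gamma$ (Remark \ref{rem:generating}). For well spread measures the decay is much faster. Suppose for instance that $\Sigma\subset\SL_n(F)$ has at most $|\Sigma|^{1/2}$ elements in each coset of a proper closed subgroup of $\SL_n$. Then all but $O(|\Sigma|^{(1-c/2)k})$ of the $|\Sigma|^k$ words of length $k$ have Galois group $S_n$, with $c$ independent of the field and of the size of the entries.

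Only the value of $c(n)$ can be improved in the exponent:

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item In the setting of Theorem \ref{thm:main}, let $\mu$ be symmetric and let $gL$ be a coset of a small subgroup. There is a finite extension $F'/F$ such that, for even $k$,
$$
\bP\big(\Gal(F'(w_k)/F')\not\simeq\Pi_{F'}(w_k)\big)\gg\mu(gL)^k .
$$
\item The constant $c(n)$ cannot be taken independent of $n$. In fact $c(2m)<4/(m-1)$ for every prime $m$.
\end{enumerate}
\end{thm}

So for symmetric $\mu$, the supremum $\beta$ of the exponents that are valid over all finite extensions of $F$ satisfies
$$
c(n)\log\frac1{\alpha(\mu)}\ \le\ \beta\ \le\ \log\frac1{\alpha(\mu)} .
$$
We do not determine $\beta$ exactly, and we do not estimate $C$.

The quotient $\Gamma/N$ cannot be replaced by $H/H^o$, even under the assumptions of \cite{LR}.

\smallskip
\noindent\emph{Example.} Let $\Gamma=\PGL_2(\bZ)\wr C_2$ act on two copies of the adjoint representation, so that $\Gamma\le\GL_6(\bQ)$ and $H^o=\PGL_2\times\PGL_2$. On the non-identity coset of $H^o$, the Galois group has order $4$ about half of the time, and order at most $2$ otherwise (\S\ref{sec:coset}). Thus Theorem 1.1 of \cite{LR}, as stated in the arXiv version, needs a correction on the non-identity cosets. Its conclusion does hold on $H^o$, and on all cosets if $H^o$ is semisimple and simply connected (Lemma \ref{lem:Pi}).
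\smallskip

Let us describe the closest work since \cite{LR}. Prasad and Rapinchuk \cite{PR} studied the existence of generic elements, and the openness of the set they form, in any characteristic. Bary-Soroker and Garzoni \cite{BSG} recovered the connected case of \cite{LR} over number fields from a Hilbert irreducibility theorem for random walks. Over global function fields they treat $S$-arithmetic subgroups of simply connected groups, with a polynomial rate in general and an exponential one for suitable $S$. Special cases of expansion in positive characteristic are proved in \cite{Bra,LSG}. Becker and Breuillard \cite{BB1} proved the uniform bound $1-\varepsilon(1-\alpha(\mu))$ for the norm of $\mu$ in quasi-regular representations. In \cite{BB2} they deduced uniform expansion modulo almost all primes, and remarked that their method also gives expansion modulo most primes in positive characteristic. The spectral gaps in these results do not tend to $1$ as $\alpha(\mu)\to0$, which is what the optimal exponent requires.

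The proof has three steps. First we show that, whatever the central torus and the component group, the exceptional elements of $\Gamma$ come from a single thin set in a simply connected semisimple group. The use of thin sets and of the simply connected cover follows \cite{BSG}. Next we show that $\mu$ has norm at most $\alpha(\mu)^c$ modulo most pairs of maximal ideals of the ring of entries. Here we use the method of Bourgain and Gamburd \cite{BoG}. The idea of discarding a few primes is from \cite{BrG,BB2}, and that of detecting subfield subgroups by the coefficients of the characteristic polynomial is from \cite{BGGT}. Finally we sieve as in \cite{Ko,LM}. The second step needs a power bound $\alpha(\mu)^c$ in place of the bound of \cite{BB1}. This is close to the ``$1\%$ problem'' raised there, which was solved for free groups in \cite{BJ}. We know of no published reference for the bound we need, so we include a proof.

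The three steps occupy Sections \ref{sec:fields}, \ref{sec:finite} and \ref{sec:sieve}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:lower} and the examples. The power bound is proved in Appendix \ref{app}.

\subsection{Notations}
Closed subgroups are taken over an algebraic closure, and all measures are countably supported. We write $\check\mu$ for the image of $\mu$ under inversion, and $\pi(\mu)=\sum_g\mu(g)\pi(g)$ for a unitary representation $\pi$. The permutation representation on $\ell^2(X)$ is $\lambda_X$. The quantity $\alpha$ is defined as above for measures on any linear algebraic group. It is unchanged by translations and by inversion, and $\alpha(\mu*\nu)\le\min(\alpha(\mu),\alpha(\nu))$ for probability measures. For a polynomial $f$ over a field $E$, $\Gal(f/E)$ is the group of $E$-automorphisms of its splitting field. It acts faithfully on the distinct roots, and is unchanged by purely inseparable extensions of $E$.

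\section{Generic splitting fields}\label{sec:fields}

In this section we define $N$ and $\Pi$, and locate the elements of $\Gamma$ whose Galois group is not $\Pi(\gamma)$.

\subsection{Good specializations}\label{sec:good}
Let $X$ be a smooth, geometrically connected affine variety over a field $K$, and let $f\in K[X][T]$ be monic. We call $x_0\in X(K)$ \emph{good for $f$} if $f(x_0,T)$ has as many distinct roots as $f$, and $|\Gal(f(x_0,T)/K)|=|\Gal(f/K(X))|$.

Let $f^s=\prod(T-\lambda^{b})$, where $\lambda$ runs over the distinct roots of $f$. Here $b=1$ in characteristic zero, and otherwise $b$ is a power of the characteristic for which all $\lambda^b$ are separable over $K(X)$. Then $f^s\in K[X][T]$ is separable and has the same good points as $f$. Let $U\subset X$ be the open set where its discriminant is non-zero. The group $\pi_1(U)$ acts on the roots, with image $\Gal(f/K(X))$. A point $x_0\in U(K)$ gives a splitting $\pi_1(U)=\pi_1(U_{\overline K})\rtimes\Gal(\overline K/K)$, and the image of the second factor is $\Gal(f(x_0,T)/K)$. Hence
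\begin{equation}\label{eq:good}
x_0\text{ is good}\iff x_0\in U(K)\ \text{ and }\ \Gal(f(x_0,T)/K)\supset\Gal(f/\overline K(X)).
\end{equation}
In particular, a point of $X(K)$ that is good over a finite extension of $K$ is good over $K$. At a good point, specialization is a bijection between the two sets of roots which identifies the two Galois groups. So a good point for $f$ is good for every monic factor of $f$.

\subsection{The groups $\Pi(\gamma)$}\label{sec:Pi}
Take a composition series of the $\Gamma$-module $F^n$ over the perfect closure of $F$. It is defined over a finite purely inseparable extension. Replace $F$ by this extension, and $\Gamma$ by its image acting on the sum of the composition factors. The Galois groups are unchanged. So is $\alpha(\mu)$, because the kernel of the corresponding homomorphism on $H$ is unipotent. The new representation is completely reducible over $\overline F$. We may therefore assume, and do so from now on, that \emph{$H^o$ is reductive}.

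Let $Z$ be the central torus of $H^o$, let $W$ be its Weyl group, and let $\psi:G\to H^o$ be the simply connected cover of its derived group. For $\gamma\in\Gamma$ put $f_\gamma(x,T)=\det(T-\psi(x)\gamma)\in F[G][T]$, and define
$$
\Pi(\gamma)=\Gal(f_\gamma/F(G)),\qquad N=\Gamma\cap\psi(G(F)).
$$
If $x=1$ is good for $f_\gamma$, then $\Gal(F(\gamma)/F)\simeq\Pi(\gamma)$.

\begin{lem}\label{lem:Pi}
\begin{enumerate}
\item $N$ is normal in $\Gamma$, the quotient $\Gamma/N$ is virtually abelian, and $\Pi$ is constant on the cosets of $N$.
\item If $\gamma\in\Gamma\cap H^o$, then $\Pi(\gamma)$ contains $W$.
\item If $H^o$ is semisimple, then $\Gamma/N$ is finite and $\Pi$ is constant on $\Gamma\cap H^o$. If $H^o$ is also simply connected, then $N=\Gamma\cap H^o$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Conjugation by an element of $\Gamma$ lifts to an $F$-automorphism of $G$, so $N$ is normal. The commutator map of $H^o$ lifts to an $F$-morphism $H^o\times H^o\to G$, so $(\Gamma\cap H^o)/N$ is abelian. The last claim follows from $f_{\psi(x_0)\gamma}(x,T)=f_\gamma(xx_0,T)$.

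(ii) We show that $\Gal(f_\gamma/\overline F(G))=W$. Over $\overline F$ write $\gamma=z\psi(x_0)$ with $z\in Z$. The eigenvalues of $\psi(x)\gamma$ are constant multiples of those of $\psi(xx_0)$, so we may take $\gamma=1$. For a maximal torus $S\subset G$, the conjugation map $G/S\times S\to G$ is generically a Galois cover with group $W$, and its source is irreducible. On this cover the eigenvalues are the weights of $S$, which $W$ permutes faithfully.

(iii) The finitely generated abelian group $(\Gamma\cap H^o)/N$ embeds in the torsion group $H^1_{\mathrm{fppf}}(F,\ker\psi)$. So it is finite, and it is trivial when $\psi$ is an isomorphism. Let $\Pi_0$ be the Galois group over $F(H^o)$ of the characteristic polynomial of the generic element of $H^o$. The argument in (ii) shows that its geometric subgroup is also $W$. For $\gamma\in\Gamma\cap H^o$, the dominant map $x\mapsto\psi(x)\gamma$ makes $\Pi(\gamma)$ a subgroup of $\Pi_0$. It contains $W$ by (ii), and it maps onto $\Pi_0/W$ because $G$ is geometrically connected. Hence $\Pi(\gamma)=\Pi_0$.
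\end{proof}

\subsection{Removing the central torus}
Assume that $G\ne1$. Over a finite extension of $F$ we identify $G$ with a split group defined over $\bZ$, and fix a pinning. Let $\Theta$ be the finite group of automorphisms that preserve the pinning, and put $\hG=G\rtimes\Theta$. Both $H$ and $\hG$ act on $G$, and $\hG\to\Aut(G)$ is surjective with finite kernel.

\begin{prop}\label{prop:reduction}
There are a finite extension $K/F$, a monic $f\in K[G][T]$, and a finitely generated group $\Gamma^*\le\Gamma\times\hG(K)$ projecting onto $\Gamma$, such that for every $(\gamma,x_0\theta)\in\Gamma^*$:
\begin{enumerate}
\item $\gamma$ and $x_0\theta$ induce the same automorphism of $G$;
\item if $x_0$ is good for $f$, then $\Gal(F(\gamma)/F)\simeq\Pi(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Pair each member of a finite generating set of $\Gamma$ with an element of $\hG(\overline F)$ inducing the same automorphism, and let $\Gamma^*$ be generated by these pairs. Then (i) holds.

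Let $P\le H$ be the stabilizer of the pinning. Since $P\cap H^o$ is the centre of $H^o$, the torus $Z$ has finite index in $P$. By (i), the map $(\gamma,x_0\theta)\mapsto\psi(x_0)^{-1}\gamma$ is a homomorphism $\Gamma^*\to P(\overline F)$, and its image is finitely generated. So there are a finitely generated group $Z_0\le Z(\overline F)$ and a finite set $E\subset P(\overline F)$ such that every $(\gamma,x_0\theta)\in\Gamma^*$ satisfies
\begin{equation}\label{eq:decomp}
\gamma=z\,\psi(x_0)\,e\qquad\text{for some }z\in Z_0,\ e\in E .
\end{equation}

Decompose $\overline F^n=\bigoplus V_\chi$ into weight spaces for $Z$. These are preserved by $\psi(G)$ and permuted by each $e\in E$. Let $O$ be an orbit of $e$ on the weights, of length $m$, and let $\chi_0\in O$. For $h\in H^oe$, the characteristic polynomial of $h$ on $\bigoplus_{\chi\in O}V_\chi$ is $\det(T^m-h^m|V_{\chi_0})$. So on this subspace $z\psi(x)e$ has the same characteristic polynomial as $a\,\psi(x)e$, for any scalar $a$ with $a^m=\prod_{\chi\in O}\chi(z)$. As $Z_0$ is finitely generated, all these scalars, for all $z\in Z_0$, $e$ and $O$, lie in one finite extension $K$ of $F$. We enlarge $K$ so that $\Gamma^*$, $Z_0$, $E$ and the identification of $G$ with a split group are defined over it. Let
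$$
f=\prod_{e\in E}\ \prod_i(T-\lambda_{e,i})\prod_{i,j}(T-\lambda_{e,i}/\lambda_{e,j})\in K[G][T],
$$
where $\lambda_{e,1},\dots,\lambda_{e,n}$ are the eigenvalues of $\psi(x)e$ over $K(G)$.

Now let $\gamma$ be as in \eqref{eq:decomp}, with $x_0$ good for $f$, and write $\lambda_i=\lambda_{e,i}$. We have shown that
$$
f_1(x,T):=\det(T-z\psi(x)e)=\prod_i(T-a_i\lambda_i)\qquad\text{with }a_i\in K^\times .
$$
We claim that $x_0$ is good for $f_1$. The polynomials $f_1$ and $\prod(T-\lambda_i)$ have the same splitting field, both generically and at $x_0$. So it is enough to check that distinct roots of $f_1$ remain distinct at $x_0$.

Suppose that $a_i\lambda_i$ and $a_j\lambda_j$ have the same specialization. Then the root $u=\lambda_i/\lambda_j$ of $f$ specializes to $a_j/a_i\in K$. Since $x_0$ is good, $u$ is fixed by $\Gal(f/K(G))$, so a power of $u$ lies in $K(G)$. Both $u$ and $u^{-1}$ are integral over $K[G]$, so this power is a unit of $K[G]$. By Rosenlicht's theorem the units on a semisimple group are constant. Hence $u$ is the constant $a_j/a_i$, that is, $a_i\lambda_i=a_j\lambda_j$. This proves the claim.

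Since $f_\gamma(x,T)=f_1(xx_0,T)$, the point $1$ is good for $f_\gamma$ over $K$, and therefore over $F$.
\end{proof}

\section{Expansion over finite fields}\label{sec:finite}

Let $G\ne1$ be a split, simply connected, semisimple group over $\bZ$, and let $\hG=G\rtimes\Theta$ as above. In this section \emph{bounded} means bounded in terms of $\dim G$ alone. Implied constants, and the meaning of ``$Q$ is large'', may also depend on the ring $R$ and the measure $\mu$ below.

Let $R$ be an infinite finitely generated domain with fraction field $K$. We assume that $R$ is free of finite rank over a subring $R_0$ obtained from $\bZ[t_1,\dots,t_m]$ or $\bF_p[t_1,\dots,t_m]$ by inverting one element. By Noether normalization and generic freeness, this can always be arranged by inverting an element of $R$. For large $Q$ define a finite set $\Omega_Q$ of ring homomorphisms as follows.
\begin{itemize}
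\item In characteristic zero, $\Omega_Q$ consists of all homomorphisms $R\to\bF_q$ with $q$ a prime in $[Q,2Q]$.
\item In characteristic $p$, let $\bF_{q_0}$ be the algebraic closure of $\bF_p$ in $K$, and let $q$ be the least power of $q_0$ with $q\ge Q$. Then $\Omega_Q$ consists of all homomorphisms $R\to\bF_q$.
\end{itemize}
By the Chebotarev and Lang--Weil theorems, $|\Omega_Q|\gg Q^{m+1}/\log Q$ in the first case, and $|\Omega_Q|\gg Q^m$ in the second. We give $\Omega_Q$ the uniform probability measure.

A pair $\Phi=(\varphi,\varphi')\in\Omega_Q^2$ defines a homomorphism
$$
\Phi:\hG(R)\to\sG\rtimes\Theta,\qquad\sG=G(\bF_q)\times G(\bF_{q'}).
$$
Let $\pi_\Phi$ be the resulting representation of $\hG(R)$ on the functions on $\sG\rtimes\Theta$ that have mean zero on every coset of $\sG$.

\begin{thm}\label{thm:expansion}
There is $c>0$, depending only on $\dim G$, such that the following holds. Let $\mu$ be a probability measure on $\hG(R)$, and let $Q$ be large. Then $\|\pi_\Phi(\mu)\|\le\alpha(\mu)^c$ for all $\Phi\in\Omega_Q^2$ outside a set of measure at most $Q^{-1/7}$.
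\end{thm}

We deduce this from Appendix \ref{app} and three lemmas. Fix generators of the ring $R$. An element has \emph{size at most} $\Delta\ge1$ if it is an integer polynomial in these generators, of degree at most $\Delta$, whose coefficients have absolute values summing to at most $e^\Delta$.

\begin{lem}\label{lem:vanishing}
Let $a\in R$ have size at most $\Delta$, and let $\varphi\in\Omega_Q$ be random. If $a\ne0$, then $\bP(\varphi(a)=0)\ll\Delta Q^{-1}\log Q$. In characteristic $p$, if $a\notin\bF_{q_0}$, then $\bP(\varphi(a)=b)\ll\Delta/Q$ uniformly in $b\in\bF_q$.
\end{lem}

Write $\sG=\prod_iG_i(\bF_{q_i})$, where $G_i$ runs over the simple factors of the two copies of $G$. By Larsen and Pink \cite[Theorem 0.6]{LP}, the adjoint group $\overline G_i$ has a representation $\rho_i$ over $\bZ$, depending only on its type, with the following property. If a finite subgroup of $\overline G_i(\overline\bF_p)$ has the same invariant subspaces in $\rho_i$ as the algebraic group, then it lies between $\overline G_i^{\,\sigma}$ and the commutator subgroup of $\overline G_i^{\,\sigma}$, for some Steinberg endomorphism $\sigma$.

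Let $\chi_i$ be the character of the adjoint representation of $\overline G_i$. For types $B,C,F_4$ in characteristic $2$ and type $G_2$ in characteristic $3$, there is a special isogeny $\tau$ from $\overline G_i$ to the adjoint group of the dual type. In these cases let $\chi_i^*=\tr\Ad\circ\tau$. All these functions are defined over the prime field. They are non-constant, by the linear independence of the characters of a maximal torus.

\begin{lem}\label{lem:subgroups}
Let $Q$ be large. Every proper subgroup $\sH<\sG$ has one of the following properties.
\begin{itemize}
\item[(A)] For some $i$, the linear span of $\rho_i(\sH)$ is smaller than that of $\rho_i(G_i(\overline\bF_{q_i}))$.
\item[(B)] There are $i,j$ with $q_i=q_j=p^e$, functions $\chi\in\{\chi_i,\chi_i^*\}$ and $\chi'\in\{\chi_j,\chi_j^*\}$, and $0\le a\le e/2$, such that $\chi-(\chi')^{p^a}$ vanishes on $\sH$ but is not zero as a regular function.
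\end{itemize}
\end{lem}

\begin{lem}\label{lem:BG}
For every $\kappa>0$ there is $\kappa'>0$, depending only on $\kappa$ and $\dim G$, such that the following holds for large $Q$. Let $\nu$ be a measure on $\sG$ of mass at most $1$, with $\nu(g\sH)\le Q^{-\kappa}$ for all cosets of proper subgroups. Then $\|\pi(\nu)\|\le Q^{-\kappa'}$ for every unitary representation $\pi$ of $\sG$ without non-zero invariant vectors.
\end{lem}

\subsection{Proof of Theorem \ref{thm:expansion}}
Write $\alpha=\alpha(\mu)$, which is positive. We may assume $\alpha<1$. We may also assume that $\mu$ is finitely supported. Indeed, write $\mu=(1-\varepsilon)\mu_0+\varepsilon\mu_1$ with probability measures $\mu_0,\mu_1$, where $\mu_0$ is finitely supported and $\varepsilon$ is small. Then $\alpha(\mu_0)\le\alpha^{1/2}$, and the theorem for $\mu_0$ gives $\|\pi_\Phi(\mu)\|\le\alpha^{c/2}+\varepsilon\le\alpha^{c/3}$.

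Let $\nu=\check\mu*\mu$ and $\ell=\lceil C_1\log Q/\log(1/\alpha)\rceil$, and let $w$ have law $\nu^{*2\ell}$. Theorem \ref{thm:escape} gives $\alpha(\nu^{*j})\le\alpha^{c_1j}$ for all $j$, with $1/c_1$ bounded. So by Lemma \ref{lem:linear} we can choose a bounded $C_1$ such that, for large $Q$,
\begin{equation}\label{eq:escape}
\bP\big(w\in G(R)\text{ and }\phi(w)=0\big)\le1/Q
\end{equation}
whenever $\phi\ne0$ is a linear combination of the matrix coefficients of a representation of $G_{\overline K}$ of dimension at most $\max_i(2\dim G,\dim\rho_i)$. Only the dimension matters here, so arbitrary Frobenius twists are allowed. Note also that the matrix entries of $w\in G(R)$ in a fixed representation have size $O(\ell)=O(\log Q)$.

In characteristic zero we discard the pairs $\Phi$ with $q=q'$. They have measure $O(Q^{-1}\log Q)$. We now estimate, on average over the remaining $\Phi$, the largest probability that $\Phi(w)$ lies in a proper subgroup $\sH$ of $\sG$.

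\emph{Subgroups of type} (A). Fix $i$, say in the first copy of $G$. Let $M_i$ be the dimension of the span of $\rho_i(G_i(\overline K))$. Linear relations between the matrix coefficients persist under reduction, so the corresponding dimension over $\overline\bF_q$ is at most $M_i$. Take $M_i$ independent copies of $w$. If all of them map into one subgroup satisfying (A) for this $i$, then they lie in $G(R)$, and their images under $\rho_i$ become linearly dependent after applying $\varphi$. By \eqref{eq:escape}, the probability that they lie in $G(R)$ with images already dependent over $K$ is at most $M_i/Q$. If the images are independent over $K$, then $\varphi$ must kill a non-zero minor of size $O(\log Q)$. By Lemma \ref{lem:vanishing},
$$
\bE_\Phi\max_{\sH}\bP(\Phi(w)\in\sH)^{M_i}\ll Q^{-1}\log^2Q,
$$
where the maximum is over the subgroups satisfying (A) for $i$.

\emph{Subgroups of type} (B). There are $O(\log Q)$ triples $(\chi,\chi',a)$. In characteristic zero only the functions $\chi_i-\chi_j$ occur, with $i\ne j$ in the same copy of $G$. Fix a triple, and let both $w$ and $\Phi$ be random.

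Suppose that $\chi$ and $\chi'$ belong to the same copy of $G$. The element $\chi(w)-\chi'(w)^{p^a}$ of $R$ has size $O(Q^{1/2}\log Q)$, and by \eqref{eq:escape} it is zero with probability at most $1/Q$. So its reduction vanishes with probability $O(Q^{-1/2}\log^2Q)$.

Suppose that they belong to different copies, say $\chi$ to the first. Then the characteristic is positive. By \eqref{eq:escape}, $\chi(w)\in\bF_{q_0}$ with probability at most $q_0/Q$. Otherwise we fix $w$ and $\varphi'$, and Lemma \ref{lem:vanishing} shows that $\varphi(\chi(w))=\varphi'(\chi'(w))^{p^a}$ with probability $O(Q^{-1}\log Q)$.

\smallskip
Let $M=\max M_i$. By Lemma \ref{lem:subgroups} and these estimates, the average over $\Phi$ of $\max_{\sH\ne\sG}\bP(\Phi(w)\in\sH)^M$ is at most $Q^{-1/3}$ for large $Q$. By Markov's inequality, for all $\Phi$ outside a set of measure $Q^{-1/7}$ we have $\bP(\Phi(w)\in\sH)\le Q^{-1/(6M)}$ for every proper $\sH<\sG$.

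Fix such a $\Phi$, and let $\xi$ be the image of $\nu^{*\ell}$ in $\sG\rtimes\Theta$. It is symmetric, so
$$
\xi(g\sH)^2\le\xi*\xi(\sH)\le Q^{-1/(6M)}\qquad(g\in\sG\rtimes\Theta).
$$
Thus $\xi$ is a sum of $|\Theta|$ translates of measures on $\sG$, each satisfying the hypothesis of Lemma \ref{lem:BG} with $\kappa=1/(12M)$. Hence
$$
\|\pi_\Phi(\mu)\|^{2\ell}=\|\pi_\Phi(\nu^{*\ell})\|\le|\Theta|Q^{-\kappa'}\le Q^{-\kappa'/2}.
$$
For large $Q$ we have $\ell\le2C_1\log Q/\log(1/\alpha)$, and so $\|\pi_\Phi(\mu)\|\le\alpha^{\kappa'/(8C_1)}$. \qed

\subsection{Proof of Lemma \ref{lem:vanishing}}
Put $b=0$ in the first assertion. Let $P_a\in R_0[T]$ be the characteristic polynomial of multiplication by $a$ on $R$. Its roots are conjugates of $a$, so in both assertions $P_a(b)\ne0$. After clearing denominators, $P_a(b)$ is a non-zero polynomial in $t_1,\dots,t_m$ of degree $O(\Delta)$. In characteristic zero its coefficients are integers bounded by $e^{O(\Delta)}$, so it vanishes identically modulo at most $O(\Delta)$ primes. Over a field $\bF_q$ where it does not vanish identically, it has $O(\Delta q^{m-1})$ zeros. If $\varphi(a)=b$, then $(\varphi(t_i))_i$ is one of its zeros, and each homomorphism $R_0\to\bF_q$ has $O(1)$ extensions to $R$. So the number of such $\varphi$ is $O(\Delta Q^m)$ in characteristic zero and $O(\Delta Q^{m-1})$ in characteristic $p$. Divide by $|\Omega_Q|$. \qed

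\subsection{Proof of Lemma \ref{lem:subgroups}}
Let $S_i$ be the simple quotient of $G_i(\bF_{q_i})$, viewed inside $\overline G_i$, and let $\sH_i$ be the image of $\sH$ in $S_i$. By \cite{LS}, non-trivial complex representations of $\sG$ have dimension at least $(Q-1)/2$. In particular, proper subgroups of $S_i$ have index at least $Q/2$. Write $\Fr$ for the $p$-power Frobenius.

Assume that (A) fails. It is enough to find a relation $\chi=(\chi')^{p^a}$ on $\sH$ of one of three kinds:
\begin{itemize}
\item[(1)] $\chi=\chi'=\chi_i$, and $e$ does not divide $a$;
\item[(2)] $\{\chi,\chi'\}=\{\chi_i,\chi_i^*\}$, with $G_i$ of type $B_2$, $F_4$ or $G_2$;
\item[(3)] $\chi$ and $\chi'$ belong to different factors $i\ne j$.
\end{itemize}
Indeed, $a$ matters only modulo $e$, and for $0\le a<e$ the relation is equivalent to $\chi'=\chi^{p^{e-a}}$. So we can arrange that $0\le a\le e/2$. Relations of kinds (1) and (3) are not identities of regular functions, since the functions are non-constant. An identity of kind (2) would give $\chi_i\circ\tau=\chi_i^{p^b}$ on $\overline\bF_p$-points for some $b\in\bZ$. As $\tau^2=\Fr$, this would give $\chi_i^p=\chi_i^{p^{2b}}$, which is impossible.

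Suppose first that $\sH_i\ne S_i$ for some $i$. Let $\sigma$ be the endomorphism given by the theorem of Larsen and Pink; it fixes $\sH_i$ pointwise. Inner and diagram automorphisms preserve $\chi_i$. Up to these, $\sigma$ is either $\Fr^a$ with $a\ge1$, or $\tau\Fr^a$ in one of the types listed in (2); see \cite[\S11]{St2}. The second case gives a relation of kind (2). In the first case
$$
p^{a\dim G_i}\ll|\sH_i|\le2|S_i|/Q\ll p^{e\dim G_i}/Q .
$$
So $a<e$, and we get a relation of kind (1).

Suppose now that $\sH_i=S_i$ for all $i$. Since $\sG$ is perfect, $\sH$ does not map onto $\prod S_i$. By Goursat's lemma for products of non-abelian simple groups, its image in some $S_i\times S_j$ with $i\ne j$ is the graph of an isomorphism. As $Q$ is large, it follows that $q_i=q_j$, and that the two types are equal, or are $B_r$ and $C_r$ in characteristic $2$. By Steinberg's description of the automorphisms \cite[Theorem 30]{St1}, the isomorphism is composed of an inner automorphism of the adjoint group, a diagram automorphism, a power of $\Fr$, and possibly $\tau$. This gives a relation of kind (3). \qed

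\subsection{Proof of Lemma \ref{lem:BG}}
We use two known results. The first is the product theorem \cite{BGT,PS}: if $A$ generates a finite simple group $S$ of Lie type, then $A^3=S$ or $|A^3|\ge|A|^{1+\varepsilon_0}$, where $\varepsilon_0>0$ depends only on the rank. The second is the weighted Balog--Szemer\'edi--Gowers theorem \cite[Appendix A]{BGGT}: if $\xi$ is a symmetric probability measure on a finite group and $\|\xi*\xi\|_2\ge\|\xi\|_2/J$ with $J\ge2$, then there are a $J^{C_0}$-approximate subgroup $A$ and an element $x$ with
$$
|A|\le J^{C_0}\|\xi\|_2^{-2},\qquad\xi(xA)\ge J^{-C_0}.
$$
Here $C_0$ is absolute. In particular $1\in A=A^{-1}$ and $|A^b|\le J^{C_0b}|A|$ for all $b$, and the same is true of the image of $A$ in any quotient.

If $\nu$ has mass at most $Q^{-\kappa/2}$, there is nothing to prove. Otherwise we normalize $\nu$, replace it by $\check\nu*\nu$, and halve $\kappa$. So we may assume that $\nu$ is a symmetric probability measure. Let $\varepsilon>0$ be small in terms of $\kappa$ and $\dim G$, and let $J=Q^\varepsilon$. Every probability measure on $\sG$ has $\ell^2$-norm between $|\sG|^{-1/2}$ and $1$, and $\log|\sG|/\log Q$ is bounded. So for some $j$, bounded in terms of $\varepsilon$ and $\dim G$, the measure $\xi=\nu^{*2^j}$ satisfies $\|\xi*\xi\|_2\ge\|\xi\|_2/J$. Let $A$ be as above.

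The measure $\xi$ also gives mass at most $Q^{-\kappa}$ to cosets of proper subgroups. Hence $A$ generates $\sG$, and its image in each $S_i$ has at least $Q^\kappa J^{-C_0}\ge Q^{\kappa/2}$ elements. By the product theorem, $A^3$ maps onto each $S_i$.

We claim that a bounded power of $A$ maps onto $S_1\times\dots\times S_i$, for every $i$. Suppose that $A^b$ maps onto $S_1\times\dots\times S_{i-1}$, and let $B$ be the image of $A$ in $S_1\times\dots\times S_i$. Every element of $B^{b+1}$ differs from an element of $B^b$ by an element of $B^{2b+1}\cap S_i$. If this intersection were trivial, we would have $B^{b+1}=B^b$. Then $B^b$ would be the whole group, contradicting the triviality. So $B^{2b+1}$ contains a non-trivial element of $S_i$, and $B^{2b+7}$ contains its conjugacy class. This class generates $S_i$ and has at least $Q/2$ elements, so a bounded power of it equals $S_i$, by the product theorem. The claim follows by induction.

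The centre of $\sG$ has bounded order. So the claim gives $|A|\ge J^{-C_2}|\sG|$ with $C_2$ bounded, and therefore $|\sG|\,\|\xi\|_2^2\le J^{C_0+C_2}$. Non-trivial irreducible representations have dimension at least $(Q-1)/2$, so the Plancherel formula gives
$$
\|\pi(\nu)\|^{2^{j+1}}=\|\pi(\xi)\|^2\le\frac{2|\sG|\,\|\xi\|_2^2}{Q-1}\le Q^{-1/2}
$$
if $\varepsilon$ is small enough. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:sieve}

\subsection{The sieve}
We keep the notation $G$, $\Theta$, $\hG$ of Section \ref{sec:finite}, and first prove a Hilbert irreducibility theorem with the required exponent.

\begin{thm}\label{thm:HIT}
Let $K$ be a finitely generated field, $f\in K[G][T]$ a monic polynomial, and $\mu$ a probability measure on a finitely generated group $\Lambda\le\hG(K)$. Let $\mathcal Z=\{x\theta\in\Lambda:x\text{ is not good for }f\}$. Then
$$
\bP(gw_k\in\mathcal Z)\le C\,\alpha(\mu)^{ck}\qquad(g\in\Lambda,\ k\ge1),
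$$
where $c>0$ depends only on $\dim G$, and $C$ is independent of $g$ and $k$.
\end{thm}

\begin{proof}
We may assume that $\alpha=\alpha(\mu)<1$, so that $K$ is infinite. By \S\ref{sec:good} we may replace $f$ by $f^s$, and $K$ by a finite extension. So we assume that $f$ is separable, with discriminant $D\in K[G]$, and that $\mathcal G=\Gal(f/K(G))$ equals $\Gal(f/\overline K(G))$.

Choose a normal ring $R$ as in Section \ref{sec:finite}, with fraction field $K$, such that $\Lambda\le\hG(R)$ and $f$ is defined over $R$. After a further localization, the splitting field of $f$ defines a finite \'etale $\mathcal G$-torsor $Y$ over the open subscheme $\{D\ne0\}$ of $G_R$, and the fibres of $Y$ over $\operatorname{Spec}R$ are geometrically connected.

By Jordan's lemma, a proper subgroup of $\mathcal G$ misses some conjugacy class. So it is enough to fix a class $\mathcal C$, and to bound the probability of the set $\mathcal Z_{\mathcal C}$ of those $x\theta\in\Lambda$ for which $D(x)=0$ or $\Gal(f(x,T)/K)$ misses $\mathcal C$.

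For $\varphi\in\Omega_Q$, let $U_\varphi\subset G(\bF_q)$ be the set of points where the reduction of $D$ is non-zero and the Frobenius class of $Y$ is $\mathcal C$. By the geometric Chebotarev theorem in families \cite[\S9.7]{KS}, its density $\delta_\varphi$ in $G(\bF_q)$ is $|\mathcal C|/|\mathcal G|+O(Q^{-1/2})$. Thus $\delta_\varphi\ge1/(2|\mathcal G|)$ for large $Q$.

Suppose that $x\in G(R)$ and $\varphi(x)\in U_\varphi$. Then $D(x)\ne0$, and $x$ pulls $Y$ back to a torsor over the normal scheme $\operatorname{Spec}R[1/D(x)]$. Its monodromy group is $\Gal(f(x,T)/K)$, and it contains a Frobenius element at $\varphi$, which lies in $\mathcal C$. Therefore the function
$$
u_\varphi(x\theta)=1-\delta_\varphi^{-1}1_{U_\varphi}(\varphi(x))
$$
equals $1$ on $\mathcal Z_{\mathcal C}$. It follows that
$$
\bP(gw_k\in\mathcal Z_{\mathcal C})\le\bE\big[(\bE_\varphi u_\varphi(gw_k))^2\big]=\bE_{\varphi,\varphi'}\,\bE\big[(u_\varphi u_{\varphi'})(gw_k)\big].
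$$
The product $u_\varphi u_{\varphi'}$ is bounded by $4|\mathcal G|^2$. It comes from a function on $\sG\rtimes\Theta$ with mean zero on every coset of $\sG$, so the inner expectation is $O(|\sG|^{1/2}\|\pi_\Phi(\mu)\|^k)$. Since $|\sG|^{1/2}\ll Q^{\dim G}$, Theorem \ref{thm:expansion} gives
$$
\bP(gw_k\in\mathcal Z_{\mathcal C})\ll Q^{-1/7}+Q^{\dim G}\alpha^{c_0k},
$$
where $c_0$ depends only on $\dim G$. For large $k$, take $Q=\alpha^{-c_0k/(2\dim G)}$. The remaining values of $k$ are absorbed in $C$.
\end{proof}

\subsection{Arbitrary groups}
We can now prove Theorem \ref{thm:main}. By \S\ref{sec:Pi} we may assume that $H^o$ is reductive. The assertions on $N$ and $\Pi$ are in Lemma \ref{lem:Pi}. If $G=1$, then $\Pi(\gamma)=\Gal(F(\gamma)/F)$ for all $\gamma$, and there is nothing more to prove.

Otherwise take $K$, $f$ and $\Gamma^*$ from Proposition \ref{prop:reduction}, and let $\Lambda$ be the projection of $\Gamma^*$ to $\hG(K)$. Use a set-theoretic section $\Gamma\to\Gamma^*$ to lift $g$ and the steps of the walk, and let $\hat\mu$ be the resulting measure on $\Lambda$. If $L\le\hG$ is small, then the preimage in $H$ of the image of $L$ in $\Aut(G)$ is small. So $\alpha(\hat\mu)\le\alpha(\mu)$, by Proposition \ref{prop:reduction}(i). By Proposition \ref{prop:reduction}(ii), if $\Gal(F(gw_k)/F)\not\simeq\Pi(gw_k)$, then the lifted walk lies in the set $\mathcal Z$ of Theorem \ref{thm:HIT}. Since $\dim G\le n^2$, that theorem completes the proof. \qed

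\begin{remark}\label{rem:generating}
A symmetric generating set $\Sigma$ is not contained in a coset of a small subgroup, because $\Sigma^{-1}\Sigma$ generates a subgroup of index at most $2$. So its uniform measure has $\alpha\le1-1/|\Sigma|$.

More generally, suppose that the support of $\mu$ generates $\Gamma$, and let $\Sigma$ be a finite generating subset of it. We claim that $\alpha(\mu^{*m})<1$ for some $m$. If not, all the groups $\Lambda_m=\langle\Sigma^{-m}\Sigma^m\rangle$ have small closure. They increase with $m$, and $s^{-1}\Lambda_ms\subset\Lambda_{m+1}$ for $s\in\Sigma$. So the identity components of their closures stabilize at a small normal subgroup of $H$. Modulo this subgroup and the radical, every $\Lambda_m$ is finite, and $\Gamma$ is a cyclic extension of the locally finite group $\bigcup_{j,m}s^j\Lambda_ms^{-j}$, for any $s\in\Sigma$. This contradicts the Tits alternative. Theorem \ref{thm:main} for $\mu^{*m}$, being uniform in $g$, now gives exponential decay for $\mu$.
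\end{remark}

\section{Lower bounds and counter examples}\label{sec:examples}

\subsection{Small subgroups}
We prove Theorem \ref{thm:lower}(i). We may assume that $H^o$ is reductive and that $L\supset Z$. Let $W_L$ be the Weyl group of $\overline L=L^o/R_u(L^o)$.

We first check that $|W_L|<|W|$. Let $S_L\subset S$ be maximal tori of $L^o$ and $H^o$. Then $W_L$ is a subgroup of $N_{H^o}(S_L)/Z_{H^o}(S_L)$, which is the group of automorphisms of $S_L$ induced by its stabilizer in $W$. Suppose that $|W_L|\ge|W|$. Then $W$ preserves $S_L$ and acts faithfully on it. The reflection representations of the simple factors are irreducible and pairwise non-isomorphic as $W$-modules, and $S_L\supset Z$. So $S_L=S$ and $W_L=W$. The roots of $\overline L$ are roots of $H^o$, and every reflection in $W_L$ is the reflection in a root of $\overline L$. Hence $\overline L$ has all the roots of $H^o$, and $L^o=H^o$, a contradiction.

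Choose a finite extension $F'/F$ over which $L^o$ and $R_u(L^o)$ are defined and $\overline L$ is split. Let $\gamma\in\Gamma\cap L^o$. Over the perfect closure of $F'$, the semisimple part of the image of $\gamma$ in $\overline L$ lies in a rational maximal torus. The eigenvalues of $\gamma$ are values of characters of this torus. Since $\overline L$ is split, the absolute Galois group acts on the characters through $W_L$. By Lemma \ref{lem:Pi}(ii),
$$
|\Gal(F'(\gamma)/F')|\le|W_L|<|W|\le|\Pi_{F'}(\gamma)| .
$$

It remains to bound $\bP(w_{2j}\in L^o)$ from below, when $\mu(gL)>0$. Let $\nu$ be the normalized restriction of $\mu$ to $gL$. As $\mu$ is symmetric, $\mu*\mu\ge\mu(gL)^2\,\check\nu*\nu$. The measure $\check\nu*\nu$ is supported on $L$, and acts on $\ell^2(L/L^o)$ as a positive semidefinite operator fixing the constants. So its convolution powers give $L^o$ mass at least $1/[L:L^o]$. Hence $\bP(w_{2j}\in L^o)\ge\mu(gL)^{2j}/[L:L^o]$. \qed

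\subsection{Dependence on the dimension}
We prove Theorem \ref{thm:lower}(ii). Let $\Gamma=\SL_2(\bZ)\wr C_m\le\GL_{2m}(\bQ)$, with $C_m=\langle t\rangle$ of prime order. Let $\Sigma_0$ consist of the two standard elementary matrices and their inverses, placed in the first factor. Let $\mu$ be the law of $t^ist^j$, where $i,j\in\bZ/m\bZ$ and $s\in\Sigma_0$ are uniform and independent. It is the uniform measure on a symmetric generating set.

We claim that $\alpha(\mu)\le3/4$. Suppose that $\mu(gL)>3/4$. Then $t^i\Sigma_0t^j\subset gL$ for some $i,j$. As $\Sigma_0^{-1}\Sigma_0$ generates a dense subgroup of $\SL_2$, the group $L$ contains one of the factors $\SL_2$. Also $L$ maps onto $C_m$, since $\mu(gL)>1/m$. Hence $L\supset H^o$, which proves the claim.

We can write $w_k=\big(\prod_{l=1}^kt^{b_l}s_lt^{-b_l}\big)t^b$, where $b_1,\dots,b_k,b$ are uniform and independent. With probability $m^{-1}(1-1/m)^k$ we have $b=0$ and all $b_l\ne0$. Then $w_k\in H^o$ has trivial first block, so its Galois group has order at most $2^{m-1}<|W|\le|\Pi(w_k)|$. Comparing with Theorem \ref{thm:main} gives $(3/4)^{c(2m)}\ge1-1/m$, and so $c(2m)<4/(m-1)$. \qed

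\subsection{The component does not determine the Galois group}\label{sec:coset}
Let $\Gamma=\PGL_2(\bZ)\wr C_2\le\GL_6(\bQ)$ as in the introduction, and let $\mu$ be uniform on a finite symmetric generating set containing $1$. An element outside $H^o$ has the form
$$
\gamma=\begin{pmatrix}0&\Ad a\\ \Ad b&0\end{pmatrix},\qquad a,b\in\GL_2(\bZ),
$$
and its characteristic polynomial is $\det(T^2-\Ad(ab))$. Let $t=\tr(ab)$ and $\delta=\det(ab)=\pm1$, and let $\lambda$ be an eigenvalue of $ab$. The eigenvalues of $\gamma$ are $\pm1$ and $\pm(\lambda/\sqrt\delta)^{\pm1}$.

If $\delta=1$, then $\bQ(\gamma)=\bQ(\lambda)$ has degree at most $2$. If $\delta=-1$ and $t\ne0$, then $\bQ(\gamma)$ contains $\lambda^2=t\lambda+1$, so $\bQ(\gamma)=\bQ(\sqrt{-1},\sqrt{t^2+4})$ has degree $4$. The coset of $H^o$ and the sign $\det(ab)$ define a homomorphism from $\Gamma$ onto $C_2\times C_2$, each of whose fibres has limiting probability $1/4$. The probability that $t=0$ tends to zero, by Theorem \ref{thm:escape} and Lemma \ref{lem:linear}. So every function on $H/H^o$ gives the wrong Galois group with probability at least $1/4-o(1)$.

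\subsection{The quotient may have to be infinite}
Let $\Gamma\le\GL_2(\bQ)$ be generated by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Every element other than the identity has Galois group $C_2$. So for the lazy simple random walk, every function on a finite quotient of $\Gamma$ gives the wrong Galois group with probability $\gg k^{-1/2}$.

\appendix
\section{Escape from algebraic subgroups}\label{app}

In this appendix $\hG$ is any linear algebraic group over an algebraically closed field whose identity component $G\ne1$ is semisimple. A closed subgroup is small exactly when it does not contain $G$.

\begin{thm}\label{thm:escape}
There is $c>0$, depending only on $\dim G$ and $[\hG:G]$, such that $\|\lambda_{\hG/L}(\mu)\|\le\alpha(\mu)^c$ for every probability measure $\mu$ on $\hG$ and every small subgroup $L$. In particular, $\alpha(\mu^{*k})\le\alpha(\mu)^{ck}$.
\end{thm}

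The bound $1-\varepsilon(1-\alpha(\mu))$ is due to Becker and Breuillard \cite{BB1}. From their work we take the strategy of combining ping-pong on projective space with the product formula and the height gap theorem, and of passing between subgroups and subvarieties by induction on the dimension. The reduction to the regular representation is a form of the tensor power trick; compare \cite{BeG}.

We will use the following standard fact. If $X\to Y$ is an equivariant map, then $\|\lambda_X(\mu)\|\le\|\lambda_Y(\mu)\|$. To see this, replace a function on $X$ by its $\ell^2$-norms on the fibres.

\begin{lem}\label{lem:linear}
Let $\phi\ne0$ be a linear combination of the matrix coefficients of a $d$-dimensional rational representation of $G$, and let $m=([\hG:G]d)^2$. If $\nu_1,\dots,\nu_m$ are probability measures on $\hG$ with $\alpha(\nu_i)\le\alpha\le1$, then
$$
\nu_1*\dots*\nu_m\{x\in G:\phi(x)=0\}\le2\alpha^{2^{-m}} .
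$$
\end{lem}

\begin{proof}
Induce the representation to $\hG$, and view the elements of $\hG$ as matrices. Call a linear space of matrices \emph{proper} if it contains no coset of $G$. The span of $\{x\in G:\phi(x)=0\}$ is proper: it consists of block diagonal matrices, and $\phi$ extends to a linear form that vanishes on it. Subspaces and translates of proper spaces are proper.

Let $p_j$ be the supremum of $\nu_1*\dots*\nu_j(U)$ over proper spaces $U$ of dimension at most $j$. Then $p_0=0$. Let $j\ge1$, and let $U$ be such a space that meets $\hG$. Its stabilizer under right translation is small. Let $x,y,y'$ be independent, with laws $\nu_1*\dots*\nu_{j-1}$, $\nu_j$ and $\nu_j$. By Cauchy--Schwarz,
$$
\bP(xy\in U)^2\le\bP(x\in Uy^{-1}\cap Uy'^{-1})\le\bP(Uy^{-1}=Uy'^{-1})+p_{j-1}\le\alpha+p_{j-1}.
$$
By induction, $p_j\le2\alpha^{2^{-j}}$.
\end{proof}

A virtually solvable subgroup of $\GL_d(\mathbb C)$ has a solvable normal subgroup whose index and derived length are bounded in terms of $d$ (Platonov and Zassenhaus; see \cite[Chapters 3 and 10]{We}). So we can fix a non-trivial word $\omega=\omega_d$ in two letters that is a law in all such subgroups. The main step is the following.

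\begin{prop}\label{prop:core}
For $d\ge2$ there are $C,c>0$ with the following property. Let $K$ be a field, let $0<\delta<1$, and let $\mu$ be a finitely supported probability measure on $\SL_d(K)$. Suppose that every set $A$ with $\mu(A)>\delta$ satisfies:
\begin{itemize}
\item[(a)] $A$ spans $M_d(K)$;
\item[(b)] in characteristic zero, $\omega(a_0^{-1}a_1,a_0^{-1}a_2)\ne1$ for some $a_0,a_1,a_2\in A$; in positive characteristic, $A^{-1}A$ generates an infinite group.
\end{itemize}
Then the norm of $\mu$ in the regular representation is at most $C\delta^c$.
\end{prop}

\subsection{Deduction of Theorem \ref{thm:escape}}
Write $\alpha=\alpha(\mu)$. The constants $C\ge2$ and $0<c\le1$ below depend only on $\dim G$ and $[\hG:G]$, and may change from line to line. We first prove
\begin{equation}\label{eq:weak}
\|\lambda_{\hG/L}(\mu)\|\le C\alpha^c .
\end{equation}
By scaling, \eqref{eq:weak} for probability measures implies \eqref{eq:weak} for measures of mass at most $1$. So we may assume that $\mu$ is finitely supported. Splitting $\mu$ according to the cosets of $G$ and translating, we may also assume that $\hG=G$.

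\emph{The case $L=1$.} Let $\rho:G\to\SL_d$ be a non-trivial composition factor of the adjoint representation. By Lemma \ref{lem:linear} there is a bounded $m$ such that $\nu=(\check\mu*\mu)^{*m}$ has the following property, with $\delta=2\alpha^{2^{-m}}$. If a polynomial of degree at most $d\cdot\mathrm{length}(\omega)$ in the entries of $\rho$ vanishes on a set of $\nu$-measure greater than $\delta$, then it vanishes on $G$. We may assume that $\delta<1$.

The image of $\nu$ under $\rho$ satisfies (a), since $\rho(G)$ spans $M_d$ by Burnside's theorem. In positive characteristic it satisfies (b), since $\alpha(\nu)\le\delta$. In characteristic zero, suppose that $\omega(a_0^{-1}a_1,a_0^{-1}a_2)=1$ on $A^3$, where $A$ has measure greater than $\delta$. Freeing one variable at a time, we get the same identity on $\rho(G)^3$. This is absurd, as $\rho(G)$ contains a non-abelian free group. So Proposition \ref{prop:core} applies, and $\|\lambda_G(\mu)\|^{2m}=\|\lambda_G(\nu)\|\le C\delta^c$.

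\emph{General $L$.} We use induction on $\dim L$. If $L^o$ is normal in $G$, then $\lambda_{G/L}$ is contained in the regular representation of $G/L^o$, and the previous case applies to that group.

Otherwise let $X=G/L$ and $Y=G/N_G(L^o)$. Let $X'\subset X\times X$ be the set of pairs with different images in $Y$. The stabilizers of points of $X'$ have dimension less than $\dim L$. Let $u,u'\in\ell^2(X)$ be non-negative unit vectors, with restrictions $u_y,u'_y$ to the fibre over $y\in Y$. By Cauchy--Schwarz, and then splitting $X\times X$ into $X'$ and its complement,
\begin{align*}
\langle\lambda_X(\mu)u,u'\rangle^2&\le\langle\lambda_{X\times X}(\mu)\,u\otimes u,\ u'\otimes u'\rangle\\
&\le\|\lambda_{X'}(\mu)\|+\sum_{y,y'\in Y}\|u_y\|^2\|u'_{y'}\|^2\,\mu\{g:gy=y'\}\le\|\lambda_{X'}(\mu)\|+\alpha .
\end{align*}
The norm on $X'$ is the supremum of the norms on its orbits, so \eqref{eq:weak} follows by induction.

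\emph{Removing the constant.} We return to general $\hG$ and $\mu$, fix $C,c$ as in \eqref{eq:weak}, and put $\alpha_0=C^{-2/c}$. If $\alpha\le\alpha_0$, the norm is at most $\alpha^{c/2}$. So let $\alpha_0<\alpha<1$, and put $\nu=\check\mu*\mu$.

Suppose that $\alpha(\nu^{*m})>\alpha_0$. Then, for some small $L'$, the probability vector $u=\lambda(\nu)^m\delta_{L'}$ takes a value greater than $\alpha_0$, where $\lambda=\lambda_{\hG/L'}$. At most $2/\alpha_0$ of its values are at least $\alpha_0/2$. So there is a finite non-empty set $Y\subset\hG/L'$ on which all values of $u$ exceed all the other values by at least $\alpha_0^2/4$. The stabilizer of $Y$ is small, and $\|\lambda(g)u-u\|\ge\alpha_0^2/4$ whenever $gY\ne Y$. Since $0\le\lambda(\nu)\le1$, we get
$$
(1-\alpha)\frac{\alpha_0^4}{16}\le\sum_g\nu(g)\|\lambda(g)u-u\|^2\le2\max_{0\le t\le1}t^{2m}(1-t)\le\frac1m .
$$
Hence $\alpha(\nu^{*m})\le\alpha_0$ for some $m\le17\alpha_0^{-4}/(1-\alpha)$, and then $\|\lambda_{\hG/L}(\mu)\|\le\alpha_0^{c/(4m)}$. As $\log(1/\alpha)\le(1-\alpha)/\alpha_0$, this is at most a fixed positive power of $\alpha$. \qed

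\subsection{Adelic norms}
The rest of the appendix proves Proposition \ref{prop:core}. Implied constants depend only on $d$. We may assume that $K$ is finitely generated. In characteristic zero, (a) and (b) amount to the non-vanishing of finitely many elements of the ring of entries. So we can specialize, and assume that $K$ is a number field. It is enough to bound the norm of $\mu$ in the representation $\pi$ on $\ell^2(\mathbf P^{d-1}(K))$.

The field $K$ has absolute values $|\cdot|_v$ and weights $n_v>0$ that satisfy the product formula $\sum n_v\log|x|_v=0$. For a number field we take the usual ones, with archimedean weights summing to $1$. In positive characteristic $K$ is infinite, by (b). There we let $v$ run over the prime divisors of a normal projective model, with $|x|_v=e^{-\operatorname{ord}_vx}$ and $n_v=\deg v$.

Let $\cB_v$ be the set of Euclidean, Hermitian or ultrametric norms on $K_v^d$ that have an orthogonal basis $(e_i)$ with $\prod\|e_i\|=|\det(e_1,\dots,e_d)|_v$. Two such norms $o,o'$ have a common orthogonal basis. The numbers $t_i=\log(\|e_i\|_{o'}/\|e_i\|_o)$ sum to zero, and we put $\dist_v(o,o')=(\sum t_i^2)^{1/2}$. With this metric $\cB_v$ is the symmetric space or the Bruhat--Tits building of $\SL_d(K_v)$, and it is a CAT(0) space \cite{BH,Pa}. From $\sum t_i=0$ we get
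\begin{equation}\label{eq:norms}
\frac1d\dist_v(o,o')\le\max_{x\ne0}\log\frac{\|x\|_{o'}}{\|x\|_o}\le\dist_v(o,o').
\end{equation}

Let $\cB$ be the set of families $o=(o_v)$ in which almost every $o_v$ is the standard norm, with the metric $\dist=\sum n_v\dist_v$. The group $\SL_d(K)$ acts on $\cB$ by isometries. Each $o$ defines a height $h_o(y)=\sum n_v\log\|y\|_{o_v}$ on $\mathbf P^{d-1}(K)$. We have $h_{go}(gy)=h_o(y)$ and $|h_o-h_{o'}|\le\dist(o,o')$. A \emph{ball of radius $r$} is a set of the form
$$
B(o,o',r)=\{g\in\SL_d(K):\dist(go,o')\le r\}.
$$
Its inverse is the ball $B(o',o,r)$. For a finite set $A$, let $\rad A$ be the infimum of the radii of the balls that contain $A$.

\begin{lem}\label{lem:gap}
If $A$ is finite and $\mu(A)>\delta$, then $\rad A>0$. If $K$ is a number field, then $\rad A\ge r_0$, where $r_0>0$ depends only on $d$.
\end{lem}

\begin{proof}
Breuillard's height gap theorem \cite{Br} states that if a finite set $S\subset\GL_d(\overline\bQ)$ generates a group that is not virtually solvable, then
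$$
\hat h(S)=\lim_{j\to\infty}\frac1j\sum_vn_v\log^+\max_{g\in S^j}\|g\|_v>\varepsilon(d)>0 .
$$
Apply it to $S=\{1,a_0^{-1}a_1,a_0^{-1}a_2\}$, with $a_i$ as in (b). If $A\subset B(o,o',r)$, then $\hat h(S)\le\sum_{s\in S}\dist(so,o)\le4r$, by \eqref{eq:norms}. So we can take $r_0=\varepsilon(d)/4$.

In characteristic $p$, suppose that $\rad A=0$. Then every $g\in\langle A^{-1}A\rangle$ satisfies $\inf_o\dist(go,o)=0$, so its spectral radius is at most $1$ at every $v$. The coefficients of its characteristic polynomial have no poles, so they are algebraic over $\bF_p$, and $g$ has finite order. A finitely generated linear torsion group is finite, which contradicts (b).
\end{proof}

\subsection{Almost orthogonality}
\begin{lem}\label{lem:pingpong}
There is $M\ge1$, depending only on $d$, such that the following holds. Let $r>0$, with $r\ge r_0$ if $K$ is a number field. Let $A\subset B(o,o',r)$ and $P=\pi(\mu|_A)$. If $w\in\SL_d(K)$ and $\dist(wo',o')\ge Mr$, then $\|P^*\pi(w)P\|\ll\delta^{1/2}$.
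\end{lem}

\begin{proof}
Put $D=4d^3$. We claim that, for a suitable $M$, for every $z\in\cB$ with $\dist(z,o')\ge Mr$ and every non-zero $y\in K^d$,
\begin{equation}\label{eq:halfspace}
\mu\{a\in A:h_z(ay)\le h_{o'}(ay)\}\le2^D\delta .
\end{equation}
Suppose not. By (a), we can choose $a_1,\dots,a_D$ in this set, one after another, so that any $d^2$ of them form a basis of $M_d(K)$. For each $I\subset\{1,\dots,D\}$ of cardinality $d^2$, let $\Delta_I\in K^\times$ be the determinant of $(a_i)_{i\in I}$ with respect to the standard basis of $M_d(K)$.

Fix $v$, and put $r_v=\sum_i\dist_v(a_io,o')$ and $t_v=\dist_v(z,o')$. We measure matrices by their operator norm from $o_v$ to $o'_v$, so $\|a_i\|\le e^{r_v}$. By the normalization of the norms in $\cB_v$, Hadamard's inequality reads $|\det(b_1,\dots,b_{d^2})|_v\le C_v\prod\|b_i\|$, where $C_v=1$ at ultrametric places and $C_v=d^{d^2}$ at archimedean places. Put
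$$
e_{v,I}=d^2r_v+2\log C_v-\log|\Delta_I|_v\ge0,\qquad e_v=\sum_Ie_{v,I}.
$$
The product formula gives $\sum n_ve_v\ll r$. In the number field case, the contribution of the $C_v$ is absorbed because $r\ge r_0$.

By \eqref{eq:norms} there is a non-zero $x\in K_v^d$ with $\|x\|_z\ge e^{t_v/d}\|x\|_{o'}$. Choose a matrix $b$ of rank one with $by=x$ and $\|b\|=\|x\|_{o'}/\|y\|_o$. Expand $b$ in the basis $(a_i)_{i\in I}$. Cramer's rule and Hadamard's inequality bound the coefficients, and give $\|x\|_z\le e^{e_{v,I}}\|b\|\max_{i\in I}\|a_iy\|_z$. Thus every $I$ contains an index $i$ with
$$
\log\|a_iy\|_z\ge\log\|y\|_o+t_v/d-e_v .
$$
So this inequality fails for fewer than $d^2=D/(4d)$ indices. For those we still have $\log\|a_iy\|_z\ge\log\|y\|_o-t_v-r_v$. Averaging over $i$ gives
$$
\frac1D\sum_i\log\|a_iy\|_z\ge\log\|y\|_o+\frac{t_v}{2d}-e_v-r_v .
$$
Summing over $v$, we obtain
$$
\frac1D\sum_ih_z(a_iy)\ge h_o(y)+\frac{Mr}{2d}-O(r).
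$$
On the other hand $h_z(a_iy)\le h_{o'}(a_iy)\le h_o(y)+r$ for all $i$. For large $M$ this is a contradiction, and \eqref{eq:halfspace} follows.

Let $Y_z=\{y:h_z(y)\le h_{o'}(y)\}$. The matrix of $1_{Y_z}P$ has non-negative entries, row sums at most $1$, and column sums at most $2^D\delta$. By the Schur test, $\|1_{Y_z}P\|\ll\delta^{1/2}$. We apply this with $z=wo'$ and with $z=w^{-1}o'$. The element $w^{-1}$ maps the complement of $Y_{wo'}$ into $Y_{w^{-1}o'}$. Hence
$$
\|P^*\pi(w)P\|\le\|1_{Y_{wo'}}P\|+\|1_{Y_{w^{-1}o'}}P\|\ll\delta^{1/2}. \qedhere
$$
\end{proof}

\subsection{Products leave balls}
\begin{lem}\label{lem:spread}
Let $\nu_1,\dots,\nu_m$ be measures of mass at most $1$ on $\SL_d(K)$, each giving mass at most $\eta$ to every ball of radius $r$. Then $\nu_1*\dots*\nu_m$ gives mass at most $(m\eta)^{2^{-m}}$ to every ball of radius $r\sqrt m/15$.
\end{lem}

\begin{proof}
Let $B=B(o,z,r\sqrt m/15)$ have mass $b$. Consider families $(g_j^0,g_j^1)_{j\le m}$, with the product measure $\prod_j(\nu_j\times\nu_j)$. By $m$ applications of Cauchy--Schwarz, the families for which all $2^m$ products $g_1^{\epsilon_1}\cdots g_m^{\epsilon_m}$ lie in $B$ have measure at least $b^{2^m}$.

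For any family, put $o_m=o$, and let $o_{j-1}$ be the midpoint of $g_j^0o_j$ and $g_j^1o_j$, taken at each place separately. The point $o_j$ depends only on the elements with index greater than $j$. So the families with $\dist(g_j^0o_j,g_j^1o_j)\le r$ for some $j$ have measure at most $m\eta$. It is therefore enough to prove that, for every family and for uniformly random $\epsilon\in\{0,1\}^m$,
\begin{equation}\label{eq:spread}
\bE_\epsilon\dist(g_1^{\epsilon_1}\cdots g_m^{\epsilon_m}o,z)\ge\frac1{15\sqrt m}\sum_j\dist(g_j^0o_j,g_j^1o_j).
\end{equation}

We prove this at each place $v$. Put
$$
s_j=\tfrac12\dist_v(g_j^0o_j,g_j^1o_j),\qquad\sigma^2=\sum s_j^2,\qquad u_j=\dist_v(g_1^{\epsilon_1}\cdots g_j^{\epsilon_j}o_j,z).
$$
Then $|u_j-u_{j-1}|\le s_j$. By the convexity of the metric and the CAT(0) inequality for midpoints, both $u_j$ and $u_j^2-\sum_{i\le j}s_i^2$ are submartingales. We show that $\bE u_m\ge2\sigma/15$. This gives \eqref{eq:spread}, since $\sigma\ge m^{-1/2}\sum s_j$.

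If $u_0\ge\sigma/2$, this is clear. Otherwise let $\tau$ be the first $j$ with $u_j\ge\sigma/2$, or $\tau=m$ if there is none. Then $u_\tau\le3\sigma/2$. Let $\theta=\bP(u_\tau\ge\sigma/2)$. We have $\bE u_\tau^2\ge\theta\sigma^2/4$, and optional stopping gives $\bE u_\tau^2\ge(1-\theta)\sigma^2$. So $\bE u_\tau^2\ge\sigma^2/5$, and
$$
\bE u_m\ge\bE u_\tau\ge\frac{\sigma^2/5}{3\sigma/2}=\frac{2\sigma}{15}. \qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}
Put $\eta=\delta^{1/8}$. By (a), every atom of $\mu$ has mass at most $\delta$. We split the support $X_1$ of $\mu$ into clusters, taking the tightest one first. As long as $\mu(X_j)>\eta$, let $r_j$ be the least value of $\rad A$ over the sets $A\subset X_j$ with $\mu(A)>\eta$. Let $A_j$ be a set attaining it that is minimal under inclusion, and put $X_{j+1}=X_j\setminus A_j$. Then:
\begin{itemize}
\item $\eta<\mu(A_j)\le2\eta$, and $r_j$ satisfies the bounds of Lemma \ref{lem:gap};
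\item $A_j$ lies in a ball of radius $2r_j$;
\item $\nu_j=\mu|_{X_{j+1}}$ gives mass at most $\eta$ to every ball of radius $r_j/2$.
\end{itemize}
The process ends with a remainder of mass at most $\eta$. Let $P_j=\pi(\mu|_{A_j})/\mu(A_j)$ and $S_j=\pi(\nu_j)$. Expanding $\pi(\mu)^*\pi(\mu)$ according to this partition gives
\begin{equation}\label{eq:clusters}
\|\pi(\mu)\|^2\le2\eta+2\sum_j\mu(A_j)\,\|P_j^*S_j\| .
\end{equation}

Fix $j$, let $A_j\subset B(o,o',2r_j)$, and put $m=\lceil(60M)^2\rceil$. For a unit vector $u$, Jensen's inequality for the positive operator $S_jS_j^*$ gives
$$
\langle S_jS_j^*P_ju,P_ju\rangle^m\le\langle(S_jS_j^*)^mP_ju,P_ju\rangle .
$$
Hence
$$
\|P_j^*S_j\|^{2m}\le\sum_w(\nu_j*\check\nu_j)^{*m}(w)\,\|P_j^*\pi(w)P_j\| .
$$
By Lemma \ref{lem:spread}, the elements $w\in B(o',o',2Mr_j)$ have total mass at most $(2m\eta)^{4^{-m}}$. For all other $w$, Lemma \ref{lem:pingpong} gives $\|P_j^*\pi(w)P_j\|\ll\delta^{1/2}\eta^{-2}=\delta^{1/4}$. So $\|P_j^*S_j\|\ll\delta^c$, with $c>0$ depending only on $d$, and \eqref{eq:clusters} completes the proof. \qed

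\end{document}
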